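# A lower bound on the finite-size shift of the ground-state energy in the Sherrington-Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean ground-state energy per spin of the Sherrington-Kirkpatrick model with $N$ spins is proved to exceed its Parisi limit by at least $cN^{-5/6}$. This improves on the bound $cN^{-11/12}$ of Aronow and Lopatto. The shift is also shown to be at least a fixed multiple of the standard deviation, so the shift and fluctuation exponents obey $\omega\le\min(5/6,\rho)$. Both statements follow from a bound on the Laplace transform of the probability distribution function (PDF) at the scale $N^{-5/6}$.

---

A disordered system of finite size differs from its thermodynamic limit in two ways. Its energy varies from sample to sample, and the sample average is displaced from the limiting value. Any extrapolation from small systems depends on how these two effects compare.

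Consider the Sherrington-Kirkpatrick (SK) model,
$$H_N(S)=-\sum_{i<j}J_{ij}S_iS_j,\qquad S_i=\pm1,$$
with independent centered Gaussian couplings of variance $1/N$. Let $e_N=N^{-1}\min_S H_N$, with mean $\langle e_N\rangle$ and standard deviation $\sigma_N$, and let $e_0=\lim\langle e_N\rangle$. Three things are of interest:

(*i*) the shift, $\langle e_N\rangle-e_0\sim N^{-\omega}$;

(*ii*) the width, $\sigma_N\sim N^{-\rho}$;

(*iii*) the position and shape of the PDF of $e_N$.

From sizes $N\le199$, Palassini [1] estimated $\omega\simeq0.673$ and $\rho\simeq0.765$, and fitted the PDF by a generalized Gumbel law. Replica theory predicts $\rho=5/6$ [2]. This value, and the existence of a limit law, have been proved for the free energy at each fixed temperature $0<T<1$ [3], with no uniformity as $T\to0$. At $T=0$, Aronow and Lopatto [4, Theorem 1.3] proved
$$cN^{-11/12}\le\langle e_N\rangle-e_0\le CN^{-2/3},\qquad cN^{-13/15}\le\sigma_N\le CN^{-23/30}.$$

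The present paper proves the following.

**Theorem.** *There are constants $c,K>0$ such that, for all large $N$ and $\lambda=N^{-1/6}/K$,*
$$\frac1\lambda\ln\big\langle e^{-\lambda N(e_N-e_0)}\big\rangle\le-cN^{1/6}.\tag{1}$$
*Consequently, for some $c'>0$,*
$$\langle e_N\rangle-e_0\ \ge\ c'\max\big(N^{-5/6},\,\sigma_N\big).\tag{2}$$

This is a partial advance on the questions of Ref. [1]. It improves the bound on (*i*) and links it to (*ii*) and (*iii*). It does not determine $\omega$ or $\rho$, and it does not decide whether the Gumbel fit is exact.

The physical idea is that a finite system resolves the Parisi hierarchy only to finite precision, as argued heuristically in Ref. [5]. We add random ripples of width $\Delta$ to the Parisi profile and show that they force an error in Guerra's interpolation. Concavity carries this error down to auxiliary fields too weak to detect the ripples. The unrippled profile must then have a comparable error, of order $1/\Delta$.

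*Interpolation –* Set
$$\beta=N,\qquad \Delta=KN^{-1/6},\qquad \lambda=N^{-1/6}/K,$$
where $K\ge1$ will be fixed later. Until then, $c$ and $C$ denote positive constants independent of $N$ and $K$, and $N$ is taken large given $K$. Let $U(S)=-H_N(S)+z$, with $z$ an independent centered Gaussian of variance $1/2$. The covariance of $U$ is $NR^2/2$, where $R=S\cdot S'/N$.

A *profile* is a nondecreasing function $\gamma:[0,1]\to[\lambda,\beta]$. Its generalized inverse is $q:[\lambda,\beta]\to[0,1]$. Integrals in $m$, and the $L^2$ norm $\|\cdot\|$, refer to $[\lambda,\beta]$. For $u\in[0,1]$ and $x\in\mathbb R^N$, solve
$$\partial_s\Phi=-\frac u2\big(\nabla^2\Phi+\gamma(s)|\nabla\Phi|^2\big),\qquad \Phi(1,x)=\frac1\beta\ln\sum_Se^{\beta[\sqrt{1-u}\,U(S)+x\cdot S]},$$
and put
$$\mathcal F(u,\gamma)=\frac1\lambda\ln\big\langle e^{\lambda\Phi(0,0)}\big\rangle-\frac{Nu}2\int_0^1s\gamma(s)\,ds.$$

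The value $F_0=\mathcal F(0,\gamma)$ does not depend on $\gamma$, and $F_0\ge\lambda^{-1}\ln\langle e^{-\lambda Ne_N}\rangle$. At the other end, $\mathcal F(1,\gamma)=N\mathcal P(\gamma)$, where $\mathcal P$ is the Parisi functional. Let $P$ be the minimum of $\mathcal P$ over nondecreasing functions with values in $[0,\beta]$. The Parisi formula [6,7] gives $NP\le-Ne_0+\ln2$. To prove (1) it therefore suffices to show that $NP-F_0$ is at least a positive constant times $N^{1/6}$.

Let $\mathbb E$ refer to the following law. The disorder is weighted by $e^{\lambda\Phi(0,0)}$. The field follows $dx_s=u\gamma\nabla\Phi\,ds+\sqrt u\,dB_s$ from $x_0=0$. Finally, $S$ is drawn from the Gibbs weights in $\Phi(1,x_1)$. Write $\mathbb E_s$ for conditioning on the disorder and on the field up to time $s$. With $y=S/\sqrt N$, define
$$X_s=\mathbb E_sy=\nabla\Phi/\sqrt N,\qquad \Sigma_s=\mathrm{Cov}_s(y),\qquad \chi_s=N^{-1}\mathrm{Hess}\,\Phi,$$
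$$Q(s)=\mathbb E|X_s|^2,\qquad L_s=y\cdot X_s-\tfrac12|X_s|^2.$$
Let $R_s$ be the overlap of two copies that are conditionally independent after time $s$, so that $\mathbb E_sR_s=|X_s|^2$.

We use four known facts. The first is Guerra's identity [6,8],
$$\partial_u\mathcal F=\frac N4\int\mathbb E\big[R_{q(m)}-q(m)\big]^2dm\ \ge0.\tag{3}$$
The next two follow from Itô's formula:
$$\frac{\delta\mathcal F}{\delta\gamma(s)}=\frac{Nu}2\,[Q(s)-s],\qquad Q'(s)=Nu\,\mathbb E\operatorname{tr}\chi_s^2.\tag{4}$$
The last is the estimate of Ref. [4, Sec. 2]; see also Lemmas 2.1 and 2.3 of the first paper in Ref. [3]. With all quantities evaluated at $s=q(m)$, and for deterministic $k\in L^2$,
$$m\Sigma\preceq\chi,\qquad \operatorname{Var}\int k(m)L\,dm\le\int k(m)^2\,\mathbb E\operatorname{tr}(\chi\Sigma)\,dm.\tag{5}$$
The variance bound is the Brascamp-Lieb inequality for the log-concave law of the Gaussian variables given $S$. At fixed $N$ all these quantities are continuous in $\gamma\in L^1$, so statements about step profiles extend to all profiles.

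*Concavity –* Concavity of the finite-size free energy in the covariance is due to Chen, Ho and Issa [9]. We include a proof of the case needed here.

**Lemma 1.** *For every profile, $\mathcal F(u,\gamma)$ is concave in $u$.*

*Proof.* Let $Y$ be a finite random vector with a smooth log-concave density $\varrho$, and let $V$ be a symmetric matrix. Suppose that any two indices are exchanged by some permutation preserving both $\varrho$ and $V$. For $\Psi(z)=\mathbb E\max_a(Y_a+z_a)$,
$$\mathrm{Hess}\,\Psi(z)=\sum_{a<b}w_{ab}(z)\,\nu_{ab}\nu_{ab}^{\mathsf T}.$$
Here $\nu_{ab}$ is the difference of the $a$-th and $b$-th basis vectors, and $w_{ab}(z)$ is a constant times the integral of $\varrho(\cdot-z)$ over the convex facet where coordinates $a$ and $b$ are tied and maximal. By Prékopa's theorem [10], $w_{ab}$ is log-concave.

The permutation exchanging $a$ and $b$ preserves $w_{ab}$ and reverses $V\nu_{ab}$. Hence $t\mapsto w_{ab}(tV\nu_{ab})$ is even and log-concave, and so is maximal at $t=0$. Since fourth derivatives are symmetric in their indices,
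$$\sum_{ijkl}V_{ij}V_{kl}\,\partial_{ijkl}\Psi(0)=\sum_{ijkl}V_{ik}V_{jl}\,\partial_{ijkl}\Psi(0)=\sum_{a<b}(V\nu_{ab}\cdot\nabla)^2w_{ab}(0)\le0.$$
If $Y$ has an independent Gaussian summand whose covariance is affine in $u$ with slope $V$, the left side equals $4\partial_u^2\,\mathbb E\max Y$. Thus $\mathbb E\max Y$ is concave in $u$. The smoothness assumption is removed by adding independent Gaussian noise of vanishing variance.

Now let $\gamma$ be a step function with values $m_1<\dots<m_k$ in $(\lambda,\beta)$. Take a spherically symmetric finite tree of depth $k+1$, and let $G$ denote independent standard Gumbel variables.

- Each vertex of depth 1 carries $G/\lambda$ and its own copy of $\sqrt{1-u}\,U$.
- Each vertex of depth $j+1$ carries $G/m_j$ and its own Gaussian field, of variance $u$ times the length of step $j$.
- Each pair (leaf, $S$) carries $G/\beta$.

Let $Y$ be the total energy of a pair (leaf, $S$), summed along its branch. Its law is log-concave, and its Gaussian covariance is affine in $u$. Tree automorphisms combined with spin flips provide the required exchanges.

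In law, $\max_i(Z_i+G_i/m)=m^{-1}\ln\sum_ie^{mZ_i}+G/m$. Send the branching numbers to infinity one at a time, deepest first. By the law of large numbers, $\mathbb E\max Y$, minus a constant independent of $u$, tends to $\lambda^{-1}\ln\langle e^{\lambda\Phi(0,0)}\rangle$. The required exponential moments of the Gumbel variables are finite because the levels increase strictly. The remaining term of $\mathcal F$ is linear in $u$. ∎

*Rippled profiles –* Let $\gamma_*$ attain $P$. Lopatto's theorem [11] and Ref. [4, Sec. 1.2, Step 4] give, uniformly in $\beta\ge2$,
$$Q(s)=s\ \text{ on }[0,\tfrac12],\qquad\int_0^1\gamma_*\,ds=1,\qquad \kappa s\le\gamma_*(s)\le Cs\ \text{ near }0.\tag{6}$$
Here $Q$ is taken at $u=1$ with the function $\gamma_*$. The constant $\kappa>0$ and the neighborhood of $0$ are absolute.

At $u=1$ the sites decouple. Write $\varphi(s,x)$ for the one-site solution, which is defined for any bounded measurable $\gamma\ge0$. Itô's formula gives
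$$Q'=\mathbb E\varphi_{xx}^2,\qquad Q''=A-2\gamma B,\qquad A=\mathbb E\varphi_{xxx}^2,\qquad B=\mathbb E\varphi_{xx}^3.$$
Suppose that $\gamma\le C$ on an initial interval. Since $|\varphi_x|\le1$, interior parabolic estimates bound each derivative $\partial_x^j\varphi$, $j\ge1$, on any shorter initial interval, uniformly in $\beta$. There, by Itô's formula again, $A'$ and $B'$ have the form $a_1+\gamma a_2$ with $a_1,a_2$ bounded and Lipschitz.

By (6), $\gamma_*\le2$ on $[0,\frac12]$. On $[0,\frac14]$ we have $\gamma_*=A/2B$, with $B\ge(Q')^{3/2}=1$. So $\gamma_*$ is Lipschitz there, and in turn so is $\gamma_*'$. As $\gamma_*'(0)\ge\kappa$, there is an absolute $s_0\le1/16$ with $\kappa/2\le\gamma_*'\le C$ on $[0,4s_0]$.

Place $n=\lfloor s_0/\Delta\rfloor$ consecutive windows $I_j=[s_j,s_j+\Delta]$ in $I=[s_0,2s_0]$. Fix a nonzero $w\in C_c^\infty(0,1)$ with $|w'|\le\kappa/4$ whose moments of orders 0 to 3 vanish. For $\theta\in[-1,1]^n$ put
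$$\zeta_j(s)=\Delta\,w\Big(\frac{s-s_j}\Delta\Big),\qquad\xi=\sum_j\theta_j\zeta_j,\qquad\gamma_\theta=\max(\lambda,\gamma_*)+\xi.$$
Each $\gamma_\theta$ is a profile, with $\gamma_\theta'\ge\kappa/4$ on $I$ and $q_\theta(m)\le Cm$. We write $\gamma_0$ for the profile with $\theta=0$.

**Lemma 2.** *We have $\mathcal P(\gamma_0)\le P+C\lambda^5$ and $\mathcal P(\gamma_\theta)\le P+C\Delta^4$. If $\sum_j\theta_j^2\ge n/4$, then every profile $\gamma$ satisfies*
$$\mathcal P(\gamma)+\tfrac14\Delta^2\|q-q_\theta\|^2\ge P+c\Delta^4.\tag{7}$$

*Proof.* The first bound is proved for this same trial profile in Ref. [4, Sec. 1.2, Step 4].

Let $Z$ be smooth, supported inside the windows, and orthogonal to affine functions on each window. Suppose that for $\tau\in[0,1]$ the function $\gamma+\tau Z''$ is nonnegative, is at most $C$ on $[0,3s_0]$, and has variation at most $C$ on $I$. Let $A_\tau,B_\tau$ be the corresponding functions $A,B$.

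The derivative of $A_\tau-2\gamma_*B_\tau$ has variation at most $C$ on $I$. Subtracting an affine function on each window shows that the integral of $A_\tau-2\gamma_*B_\tau$ against $Z$ is $O(\Delta^2\sup|Z|)$. Using (4) and integrating by parts twice, we obtain
$$\mathcal P(\gamma+Z'')-\mathcal P(\gamma)=-\int_0^1d\tau\int_IZB_\tau\,(\gamma-\gamma_*+\tau Z'')\,ds+O(\Delta^2\sup|Z|).\tag{8}$$
Take $\gamma=\gamma_0$ and $Z''=\xi$. The moment conditions on $w$ make $Z$ admissible, and $|Z|\le C\Delta^3$. This gives the second bound.

For (7) we may assume $\|q-q_\theta\|\le\eta\Delta$ for a small absolute $\eta$, since otherwise the second term on the left suffices. Monotonicity then forces $\gamma\le C$ on $[0,3s_0]$ and $\gamma\ge c$ on $I$. Comparing the areas between the two graphs gives $\int_I|\gamma-\gamma_\theta|\,ds\le C\eta\Delta$. Take $Z=a\Delta^2\xi$, with $a>0$ a small constant.

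We need $B_\tau\ge c$ on $I$. For any bounded $\gamma\ge0$ there is the control representation [12]
$$\varphi(s,x)=\sup_{|\alpha|\le1}\mathbb E\Big[\varphi\Big(1,x+\int_s^1\gamma\alpha\,dr+W_{1-s}\Big)-\frac12\int_s^1\gamma\alpha^2dr\Big],$$
where $W$ is a Brownian motion and $\alpha$ is adapted. Choosing $\alpha=\pm1$ gives $\varphi(s,x)\ge|x|+\frac12\int_s^1\gamma$. The inequality $|\alpha|-\alpha^2/2\le1/2$ gives $\varphi(s,0)\le2+\frac12\int_s^1\gamma$. Since $\varphi$ is even and convex in $x$, it follows that $\int_{-4}^4\varphi_{xx}\,dx\ge1$. The one-site diffusion has bounded drift up to time $2s_0$, so for $s\in I$ its density is bounded below on $[-4,4]$. Hence $B_\tau\ge(\mathbb E\varphi_{xx})^3\ge c$.

Now $\int\xi^2\ge c\Delta^2$, $|\xi|\le C\Delta$ and $|\xi''|\le C/\Delta$. Writing $\gamma-\gamma_*=\xi+(\gamma-\gamma_\theta)$ on $I$, Eq. (8) yields
$$\mathcal P(\gamma+Z'')-\mathcal P(\gamma)\le-a\Delta^4\,(c-C\eta-Ca-C\Delta).$$
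For small $\eta$ and $a$, the right side is at most a negative constant times $\Delta^4$.

It remains to check that $\mathcal P(\gamma+Z'')\ge P$, although $\gamma+Z''$ need not be monotone. The control representation shows that $\mathcal P$ is convex on all bounded nonnegative functions. Its derivative at $\gamma_*$ is nonnegative in the direction $\gamma-\gamma_*$, by minimality. It vanishes in the direction $Z''$, by (4) and (6). ∎

*Strong fields –* The next step shows that the cost of the ripples survives from $u=1$ down to $u_0=\Delta^2$. It adapts the optimized interpolation and the variance estimates of Ref. [4], with a penalty that anchors the optimization at $\gamma_\theta$.

**Lemma 3.** *If $F_0\ge NP-N\Delta^4$, then for every $\theta$,*
$$\mathcal F(u_0,\gamma_\theta)\ge N\min_\gamma\Big[\mathcal P(\gamma)+\tfrac14\Delta^2\|q-q_\theta\|^2\Big]-CK^{4/3}N^{1/3}.$$

*Proof.* By continuity we may add an arbitrarily small ramp to $q_\theta$ and assume that it is strictly increasing. For $u\ge u_0$ put $v=u-u_0$. For nondecreasing $p:[\lambda,\beta]\to[0,1]$, let $\bar q=(u_0q_\theta+vp)/u$, with profile $\bar\gamma$. Define
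$$\mathcal V(u)=\min_p\Big[\mathcal F(u,\bar\gamma)+\frac{Nu_0v}{4u}\|p-q_\theta\|^2\Big].$$
The minimum exists by Helly's theorem. We have $\mathcal V(u_0)=\mathcal F(u_0,\gamma_\theta)$, and $\mathcal V(1)$ is at least $N$ times the minimum in the lemma. So it suffices to bound $\mathcal V(1)-\mathcal V(u_0)$.

By (3) and (4), the bracket has gradient $\frac{Nv}2[p-Q(\bar q)]$ in $p$. Its derivative in $u$ is $\frac N4\int\mathbb E(R_{\bar q}-p)^2dm$. Moving $p$ toward the nondecreasing function $Q(\bar q)$ shows that a minimizer satisfies $p=Q(\bar q)$ almost everywhere. The function $\mathcal V$ is Lipschitz, and therefore
$$\mathcal V'(u)\le\frac N4\int\operatorname{Var}R_{\bar q(m)}\,dm\tag{9}$$
for almost every $u$, with the variance evaluated at a minimizer.

The identity $u\bar q=u_0q_\theta+vQ(\bar q)$, with $q_\theta$ strictly increasing, gives $Q'(\bar q(m))\le u/v$ for almost every $m$. From now on we index $X,L,R,\Sigma,\chi$ and conditional expectations by $m$, meaning $s=\bar q(m)$. By (4) and (5),
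$$\mathbb E\operatorname{tr}(\chi_m\Sigma_m)\le W,\qquad\mathbb E\operatorname{tr}\Sigma_m^2\le\frac Wm,\qquad W=\frac1{Nvm}.\tag{10}$$

Let $d(m)=\min(m/2,\,m-\lambda,\,\beta-m)$. For $0<\delta\le d(m)$, put $D=p(m+\delta)-p(m-\delta)$. We claim that
$$\operatorname{Var}R_m\le C\,(W/\delta+D^2).\tag{11}$$
Let $L_+$ and $L_-$ be the averages of $L_r$ over $[m,m+\delta]$ and $[m-\delta,m]$. By (5) and (10), both have variance at most $2W/\delta$. Their means are within $D/2$ of $p(m)/2$. Since $X$ is a martingale,
$$\mathbb E_mL_-\le\tfrac12|X_m|^2\le\mathbb E_mL_+.$$
This bounds $\operatorname{Var}|X_m|^2$ by the right side of (11).

Next let $X_-$ be the average of $X_r$ over $[m-\delta,m]$. Then $\mathbb E\,X_-^{\mathsf T}\Sigma_mX_-\le\operatorname{Var}L_-$. Also, by Jensen's inequality,
$$\tfrac12|X_m-X_-|^2\le\tfrac12|X_m|^2-\mathbb E_mL_-\le\mathbb E_m(L_+-L_-),$$
so $\mathbb E|X_m-X_-|^4\le C(W/\delta+D^2)$. The claim (11) now follows from (10) and the two relations
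$$X_m^{\mathsf T}\Sigma_mX_m\le2X_-^{\mathsf T}\Sigma_mX_-+\operatorname{tr}\Sigma_m^2+|X_m-X_-|^4,$$
$$\operatorname{Var}R_m=\operatorname{Var}|X_m|^2+2\,\mathbb EX_m^{\mathsf T}\Sigma_mX_m+\mathbb E\operatorname{tr}\Sigma_m^2.$$

Put $M(m)=\sup_{\delta\le d(m)}D/\delta$ and choose $\delta=\min[d,(W/M^2)^{1/3}]$. Since also $\operatorname{Var}R_m\le1$,
$$\operatorname{Var}R_m\le C(WM)^{2/3}+C(W/d)^{5/6}.$$
Inserted in (9) and integrated over $v$, the second term contributes at most $CN^{1/6}\lambda^{-2/3}$, which is $o(N^{1/3})$.

For the first term, split $[\lambda,\beta]$ into dyadic blocks $[m_0,2m_0]$ and let $\ell=p(\min(3m_0,\beta))$. By the Hardy-Littlewood maximal inequality, the part of a block where $M>t$ has length at most $C\ell/t$. Hence
$$\int_{\rm block}(WM)^{2/3}dm\le C(Nv)^{-2/3}(\ell^2/m_0)^{1/3}.\tag{12}$$
For $v\le u_0$ we use $\ell\le1$. The resulting contribution to $\mathcal V(1)-\mathcal V(u_0)$ is at most $C(Nu_0/\lambda)^{1/3}$, which is again $o(N^{1/3})$.

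For $v\ge u_0$, Eq. (3), Lemma 2 and the hypothesis on $F_0$ give
$$\frac{Nu_0}8\|p-q_\theta\|^2\le\mathcal V(u)-F_0\le N\mathcal P(\gamma_\theta)-F_0\le CN\Delta^4.$$
Thus $\|p-q_\theta\|\le C\Delta$. For $m_0\le1$, averaging $p^2$ over $[3m_0,6m_0]$ gives $\ell^2\le C(m_0^2+\Delta^2/m_0)$. For $m_0>1$ we keep $\ell\le1$. The sum of $(\ell^2/m_0)^{1/3}$ over all blocks is then at most $C(\Delta/\lambda)^{2/3}=CK^{4/3}$. Inserting (12) in (9) and integrating over $v$ gives $CK^{4/3}N^{1/3}$. ∎

*Weak fields –* Define the interpolation error
$$g(u,\theta)=\mathcal F(u,\gamma_\theta)-F_0\ge0.$$
Let the $\theta_j$ be independent and uniform on $[-1,1]$, with average $\mathbb E_\theta$. The next lemma says that a sufficiently weak field barely distinguishes the rippled profiles from $\gamma_0$.

**Lemma 4.** *Let $0<\epsilon\le1$ and $u_1=\epsilon/(N\Delta^3)$. Then*
$$\mathbb E_\theta\,g(u_1,\theta)\le Cg(u_1,0)+C\epsilon^{3/2}/\Delta.$$

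*Proof.* Throughout, $u=u_1$. Let $\psi_j=\partial\Phi/\partial\theta_j$, which vanishes after the window $I_j$, and put
$$Y_j=\frac{Nu}2\int\zeta_j(s)|X_s|^2ds.$$
Differentiating the equation for $\Phi$ once shows that the martingale $\mathbb E_sY_j$ starts at $\psi_j(0,0)$ and has increment $\sqrt u\,\nabla\psi_j\cdot dB_s$. So
$$\operatorname{Var}Y_j=\operatorname{Var}\psi_j(0,0)+u\,\mathbb E\int|\nabla\psi_j|^2ds.$$
Differentiating twice gives
$$\frac{\partial^2g}{\partial\theta_j^2}=\lambda\operatorname{Var}\psi_j(0,0)+u\,\mathbb E\int\big(\gamma_\theta|\nabla\psi_j|^2+2\zeta_j\nabla\Phi\cdot\nabla\psi_j\big)ds.$$
We have $\gamma_\theta\le C$ on $[0,2s_0]$, $|\nabla\Phi|^2\le N$, and $Nu\int\zeta_j^2\le C\epsilon$. By the Cauchy-Schwarz inequality,
$$\frac{\partial^2g}{\partial\theta_j^2}\le C\operatorname{Var}Y_j+C\sqrt{\epsilon\operatorname{Var}Y_j},\qquad\operatorname{Var}Y_j\le C\epsilon Nu\int_{I_j}\operatorname{Var}|X_s|^2\,ds.\tag{13}$$

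Now $\operatorname{Var}|X_s|^2\le\mathbb E(R_s-s)^2$, and $\gamma_\theta'\ge\kappa/4$ on $I$. By (3) and Lemma 1,
$$\sum_j\operatorname{Var}Y_j\le C\epsilon\,u\,\partial_ug\le C\epsilon g.$$
There are at most $1/\Delta$ windows. The upper bounds in (13) for the second derivatives therefore sum to at most $C\epsilon(g+\sqrt{g/\Delta})$.

Put $G(\tau)=\mathbb E_\theta\,g(u_1,\tau\theta)$ for $\tau\in[0,1]$. A uniform variable satisfies $\mathbb E[\theta_jf(\theta_j)]=\frac12\mathbb E[(1-\theta_j^2)f'(\theta_j)]$. Applying this to each $\theta_j$, and then Jensen's inequality, gives
$$G'(\tau)\le C\epsilon\big(G+\sqrt{G/\Delta}\,\big)\le CG+C\epsilon^{3/2}/\Delta.$$
Gronwall's inequality completes the proof. ∎

*Scaling of the mean and standard deviation –* We now prove the theorem. If $F_0<NP-N\Delta^4$, then (1) already holds, because $N\Delta^4\ge N^{1/3}$. Assume the contrary.

By (3) and Lemma 2, $F_0\le N\mathcal P(\gamma_0)\le NP+CN\lambda^5$. Whenever $\sum_j\theta_j^2\ge n/4$, Lemmas 2 and 3 then give
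$$g(u_0,\theta)\ge\big(cK^4-CK^{4/3}\big)N^{1/3}-CN\lambda^5.$$
The condition on $\theta$ holds with probability tending to one, since $\mathbb E_\theta\theta_j^2=1/3$. For $K$ above an absolute constant it follows that $\mathbb E_\theta\,g(u_0,\theta)\ge cN\Delta^4$.

For large $N$ we have $u_1\le u_0$. As $g(0,\theta)=0$, Lemma 1 implies
$$\mathbb E_\theta\,g(u_1,\theta)\ge\frac{u_1}{u_0}\,cN\Delta^4=\frac{c\,\epsilon}\Delta.$$
Compare this with Lemma 4, and take for $\epsilon$ a small absolute constant. We obtain $g(u_1,0)\ge c_1/\Delta$, with $c_1>0$ independent of $K$. Using (3) once more,
$$NP-F_0\ge N\mathcal P(\gamma_0)-F_0-CN\lambda^5\ge\Big(\frac{c_1}K-\frac C{K^5}\Big)N^{1/6}.$$
Fixing $K$ large enough proves (1). From here on, $c$ is the constant in (1).

The quantity $E=-Ne_N$ is a convex function of Gaussian variables. By Chen's theorem [13], $\lambda^{-1}\ln\langle e^{\lambda E}\rangle$ is convex in $\lambda$. It therefore lies above its tangent at zero, $\langle E\rangle+\frac\lambda2\operatorname{Var}E$. Combined with (1), this gives
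$$\langle e_N\rangle-e_0\ge cN^{-5/6}+\frac{N^{5/6}\sigma_N^2}{2K}\ge\sqrt{2c/K}\;\sigma_N,$$
which proves (2). ∎

If the exponents exist, then $\omega\le\rho$. Together with Ref. [4], we also have $2/3\le\omega\le5/6$.

*Scaling of the PDF –* Markov's inequality turns (1) into a bound on the low-energy side of the distribution. For all $x\ge0$,
$$\operatorname{Prob}\big\{e_N\le e_0+(c-x)N^{-5/6}\big\}\le e^{-x/K}.$$
In particular, a fraction of samples bounded away from zero has energy above $e_0+\frac12cN^{-5/6}$.

Equation (2) also locates the Parisi energy on the scaling plot of Ref. [1]. In the variable $(e_N-\langle e_N\rangle)/\sigma_N$, the point $e_0$ lies at or below $-c'$ for all large $N$. The center $\langle e_N\rangle$ of the scaling form can therefore not be replaced by $e_0$, even asymptotically.

In conclusion, the finite-size shift of the SK ground-state energy is at least of order $N^{-5/6}$, and it is never negligible compared with the sample-to-sample fluctuations. We do not claim that $5/6$ is the true value of $\omega$. It arises here because the ripple cost $N\Delta^4$ must exceed the error $N^{1/3}$ in Lemma 3, and a smaller error would allow narrower ripples. The values of $\omega$ and $\rho$ and the limiting shape of the PDF are not settled by this work.
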